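\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\avg}{avg}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sprinkled NLS at critical regularity]{The nonlinear Schr\"odinger equation with sprinkled nonlinearity at critical regularity}
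\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the defocusing cubic Schr\"odinger equation whose nonlinearity is carried by a Poisson process is almost surely globally well-posed for large data in the scaling-critical space $L^2(\R)$. The same holds in $H^s(\R)$ for $0\leq s<\frac32$, and this range is optimal for solutions whose potential energy is locally integrable in time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cP\subset\R$ be a locally finite set, whose elements we call \emph{atoms}, and let $\mu=\sum_{y\in\cP}\delta_y$. We study the equation
\begin{equation}\label{NLS}\tag{NLS${}_\mu$}
i\p_t\psi=-\p_x^2\psi+2|\psi|^2\psi\,d\mu,
\end{equation}
which formally conserves the mass $\int|\psi|^2\,dx$ and the energy $\frac12\int|\p_x\psi|^2\,dx+\frac12\int|\psi|^4\,d\mu$. Our main interest is the case where $\mu$ is the homogeneous Poisson process of unit intensity. This is the sprinkled nonlinearity of Harrop-Griffiths, Killip, and Vi\c san \cite{HKV}, a model for waves that interact with themselves only at randomly placed impurities.

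It is proved in \cite[Theorem 1.2]{HKV} that \eqref{NLS} is almost surely globally well-posed in $H^1(\R)$. Near any one atom, however, the equation is invariant under $\psi\mapsto\sqrt\lambda\,\psi(\lambda^2t,\lambda x)$, so the critical space is $L^2(\R)$. The aim of this paper is to close this gap of one derivative.

At such low regularity we must say what a solution is. We ask that $\psi$ have traces at the atoms and that its potential energy be locally integrable in time.

\begin{defn}\label{d:sol}
Let $I\ni0$ be an interval. We call $\psi\in C(I;\mathcal S'(\R))$ a \emph{solution} with data $\psi_0$ if, for each compact interval $J\subseteq I$, it is represented by a continuous map $\R\ni x\mapsto\psi(\cdot,x)\in L^4(J)$ with
\begin{equation}\label{class}
\int_J\int_\R|\psi|^4\,d\mu\,dt<\infty,
\end{equation}
and for all $t\in I$,
\[
\psi(t)=e^{it\p_x^2}\psi_0-2i\int_0^te^{i(t-\tau)\p_x^2}\bigl[|\psi(\tau)|^2\psi(\tau)\,d\mu\bigr]\,d\tau.
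\]
\end{defn}

All our measures satisfy $\mu([-R,R])=O(R)$, so the last integral is a tempered distribution. Our main result is the following:

\begin{thrm}\label{t:main}
Let $\mu$ be the Poisson process and let $0\leq s<\frac32$. Then \eqref{NLS} is almost surely globally well-posed in $H^s(\R)$, in the following sense.\\
{\upshape(a)} For each $\psi_0\in H^s$, there is almost surely a solution $\psi\in C(\R;H^s)$ with data $\psi_0$, and every solution with this data is a restriction of $\psi$.\\
{\upshape(b)} The mass of $\psi$ is conserved.\\
{\upshape(c)} If $\psi_{n,0}\to\psi_0$ in $H^s$ and $T>0$, then the solutions satisfy $\psi_n\to\psi$ in $C([-T,T];H^s)$ in probability. Moreover, for all $1\leq p<\infty$,
\begin{equation}\label{Lp}
\lim_{n\to\infty}\bbE\Bigl[\,\sup_{|t|\leq T}\|\psi_n(t)-\psi(t)\|_{L^2}^p\Bigr]=0.
\end{equation}
\end{thrm}

The solutions of \cite{HKV} have finite conserved energy, so they satisfy \eqref{class} and agree with ours. For $s=1$, that paper proves \eqref{Lp} with the $H^1$ norm. We do not prove convergence of moments of the $H^s$ norm for $s\neq0,1$.

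Neither the range of $s$ nor the order of the quantifiers in part (a) can be improved:

\begin{thrm}\label{t:sharp}
Let $\mu$ be the Poisson process.\\
{\upshape(a)} There is $\psi_0\in\bigcap_{s<0}H^s$ for which, almost surely, no solution exists on any interval $[0,T]$.\\
{\upshape(b)} For each nonzero $\psi_0\in L^2$, almost surely, the solution does not belong to $L^1([0,T];H^{3/2})$ for any $T>0$.\\
{\upshape(c)} Almost surely, there is $\psi_0\in\bigcap_{s\in\R}H^s$, depending on $\mu$, for which no solution exists on any interval $[0,T]$.
\end{thrm}

Parts (a) and (c) refer to Definition~\ref{d:sol}. We leave open whether some weaker notion of solution gives a unique flow for such data.

In view of (c), a deterministic theory needs a phase space adapted to $\mu$. Let $I_k=[k,k+1)$ and set
\begin{equation}\label{W}
W_k=\sup_{Z\ni k}\bigl(\avg_Z\nu\bigr)^{1/2},\qtq{where}\nu_j=1+\mu(I_j)^4.
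\end{equation}
Here and below, $Z$ is a finite interval of integers and $\avg_Z$ is the average over $Z$. For $u:\cP\to[0,\infty]$, let $u_k$ be the maximum of $u$ on $\cP\cap I_k$ (zero if this set is empty). We define
\[
\|u\|_W^4=\sum_kW_ku_k^4\qtq{and}\|\psi\|_{Y(J)}=\bigl\|\,\|\psi(\cdot,x)\|_{L^4(J)}\bigr\|_W.
\]
Our phase space $X_\mu$ is the Fr\'echet space of those $f\in L^2$ for which all the norms
\[
\|f\|_{X_T}=\|f\|_{L^2}+\|e^{it\p_x^2}f\|_{Y([-T,T])},\qquad T>0,
\]
are finite. A fixed $f\in L^2$ lies in $X_\mu$ almost surely. The Poisson process is also almost surely \emph{admissible} in the sense of Definition~\ref{d:adm} below. Thus Theorem~\ref{t:main} rests on a deterministic statement:

\begin{thrm}\label{t:det}
Let $\mu$ be admissible. For each $\psi_0\in X_\mu$ there is a unique global solution of \eqref{NLS}. It lies in $C(\R;X_\mu)$ and conserves mass. For each $T>0$, the solution map is locally Lipschitz from $(X_\mu,\|\cdot\|_{X_T})$ to $C([-T,T];L^2)\cap Y([-T,T])$.
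\end{thrm}

\subsection{Outline of the proof}
We regard \eqref{NLS} as a system of Volterra equations for the traces $\psi(\cdot,y)\in L^4_t$, $y\in\cP$. Over a time $T$, the coupling between atoms at distance $r$ is $O(T^{1/4}r^{-1/2})$. The local theory then follows from a weighted fractional integration inequality.

The difficulty is global existence. Since the problem is critical, conservation of mass does not bound the time of existence from below. A single atom obeys a large-data spacetime bound \cite{HKV2}, but we know of no such bound for a general cluster of atoms, and the Poisson process contains arbitrarily small clusters of every cardinality. A cluster might trap a wave and then send it, at higher frequency, to a smaller cluster further away. In this way mass could reach infinity in finite time.

We exclude this by an a priori estimate on a half-line, Proposition~\ref{p:half}, which uses nothing about the rest of the line except that the mass is bounded. The half-line begins with a long interval free of atoms. A wave that enters from the left and travels a distance $x$ within unit time has frequency $\gtrsim x$. We express these fast right-moving waves through the solution at the \emph{final} time, and all other waves through the initial data. In both cases the relevant rays stay in the half-line.

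The fast waves are large and may focus on atoms. However, their wavelength $O(x^{-1})$ is much shorter than the distance between most neighboring atoms, and so these atoms decouple. The exceptions are a sparse family of pairs with separation close to $x^{-1}$, for which we prove a two-atom inequality. Finally, we show that no slow waves of appreciable size are created, which closes the bootstrap.

Two applications of this estimate leave only finitely many atoms, and these can be treated one at a time. This is done in Section~\ref{s:det}. There we also obtain $H^s$ regularity, by applying the Lipschitz bound to time translates of the solution. Theorems~\ref{t:main} and~\ref{t:sharp} are proved in Section~\ref{s:main}.

\subsection{Summary of existing literature}
Besides \cite{HKV}, the sprinkled model has been studied by Harrop-Griffiths and Ntekoume \cite{HGN}. They prove homogenization and describe the fluctuations, again for $H^1$ data. We know of no earlier well-posedness result for this model below the energy space. The scheme of proving a deterministic theorem in a space weighted by an envelope of $\mu(I_k)^2$, and then averaging the weight, is taken from \cite{HKV}.

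When $\mu$ is Lebesgue measure, $L^2$ is subcritical and global well-posedness is due to Tsutsumi \cite{Ts}. For finitely many atoms, the $H^1$ theory goes back to Adami and Teta \cite{AT}. For one atom, the local and small-data $L^2$ theory appears in \cite{AFH}.

The closest result to ours is that of Harrop-Griffiths, Killip, and Vi\c san \cite{HKV2}. They prove global well-posedness and scattering in $L^2$ for a single atom, and for couplings concentrated near one point at a scale depending on the data. They also develop the local $L^2$ theory for finite measures. We use their inequality \eqref{one} and their proof of mass conservation.

The idea of treating outgoing and incoming waves by Duhamel formulas that run in opposite time directions is familiar from the radial NLS; see \cite{KTV,Tao}.

\section{Preliminaries}\label{s:prelim}

We write $\la f,g\ra=\int\bar fg$ and $\la r\ra=1+|r|$. Sums over $x$ or $y$ run over atoms. Throughout,
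\[
\epsilon=10^{-3}\qtq{and}\gamma=\epsilon/20.
\]
A symbol $m(\xi)$ is identified with the operator $m(-i\p_x)$. Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-1,1]$, and put
\[
\varphi_N(\xi)=\varphi(\xi/N),\qquad m_N(\xi)=\one_{\xi>0}\,[1-\varphi_N(\xi)].
\]
Let $\cM_N$ be the class of smooth $m$ supported in $|\xi|\geq N$ with $|m^{(j)}(\xi)|\leq C_j|\xi|^{-j}$ for $j\geq0$. The constants $C_j$ are fixed large enough for the symbols that we build from $\varphi$.

\subsection{Point sources}
The substitution $\omega=\xi^2$ and Plancherel's theorem give the familiar bound $\|e^{it\p_x^2}f(x)\|_{\dot H^{1/4}_t}\lesssim\|f\|_{L^2}$; cf.\ \cite{KPV}. By Sobolev embedding, for each $x$ and each $m\in\cM_N$,
\begin{equation}\label{trace}
\|e^{it\p_x^2}f(x)\|_{L^4_t}\lesssim\|f\|_{L^2}\qtq{and}\|e^{it\p_x^2}mf(x)\|_{L^3_t}\lesssim N^{-1/6}\|f\|_{L^2}.
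\end{equation}
By density, these traces depend continuously on $x$.

Let $\Gamma(t,r)=(4\pi it)^{-1/2}e^{ir^2/4t}$ be the free propagator. For compactly supported $F\in L^{4/3}(\R)$, define
\begin{gather*}
G_rF(t)=-i\int_{-\infty}^t\Gamma(t-\tau,r)F(\tau)\,d\tau,\qquad\cR_yF=-i\int_\R e^{-i\tau\p_x^2}[F(\tau)\delta_y]\,d\tau,\\
Q^m_rF(t)=\bigl[e^{it\p_x^2}m\,\cR_0F\bigr](r).
\end{gather*}
Thus $Q^1_r$ is convolution with $-i\Gamma(\cdot,r)$. The dual of \eqref{trace} is $\|\cR_yF\|_{L^2}\lesssim\|F\|_{L^{4/3}}$, and
\begin{equation}\label{TT}
\bigl\la E,e^{it\p_x^2}f(x)\bigr\ra=-i\la\cR_xE,f\ra,\qquad\la E,Q^m_{x-y}F\ra=-i\la\cR_xE,m\,\cR_yF\ra.
\end{equation}

\begin{lem}\label{l:kernel}
Let $F$ be supported in an interval $J$ of length $T$, let $m\in\cM_N$, and let $K$ be one of $G$, $Q^1$, $Q^m$. Then, for $0<L\leq N$,
\begin{align}
\|K_rF\|_{L^4(J)}&\lesssim\min\{1,T^{1/4}|r|^{-1/2}\}\,\|F\|_{L^{4/3}},\label{K1}\\
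\|K_rF\|_{L^4(J)}&\lesssim(L|r|)^{-1/4}\bigl[\|F\|_{L^{4/3}}+L^{1/2}\|F\|_{L^1}\bigr],\label{K2}\\
\|Q^m_rF\|_{L^4(\R)}&\lesssim(N|r|)^{-1/4}\|F\|_{L^{4/3}}.\label{K3}
\end{align}
\end{lem}

\begin{proof}
All three operators map $L^{4/3}$ to $L^4$ uniformly in $r$, by the Hardy--Littlewood--Sobolev (HLS) inequality or by \eqref{trace}.

Consider convolution with the part of $\Gamma(t,r)$ where $\sigma/2<\pm t\leq\sigma$. Its $L^1\to L^\infty$ norm is $O(\sigma^{-1/2})$. The phase $r^2/4t$ has second derivative of size $r^2\sigma^{-3}$, so van der Corput's lemma bounds the Fourier multiplier by $O(\sigma/|r|)$. By interpolation, the $L^{4/3}\to L^4$ norm is $O(\sigma^{1/4}|r|^{-1/2})$. Summing over $\sigma\leq T$ gives \eqref{K1} for $G$ and $Q^1$. To get \eqref{K2}, sum over $\sigma\leq|r|/L$ and note that the rest of the kernel has $L^4$ norm $O((L/|r|)^{1/4})$.

For $Q^m$, split $m$ smoothly into dyadic pieces with $|\xi|\simeq\lambda\gtrsim N$. Each piece is a Fourier multiplier in time of size $O(\lambda^{-1})$. Its kernel is $O(|t|^{-1/2})$ by van der Corput's lemma. When $\lambda|t|\ll|r|$, integration by parts shows that it is $O(\lambda\la\lambda r\ra^{-2})$. Hence the kernel is always $O((\lambda/|r|)^{1/2})$, and the $L^{4/3}\to L^4$ norm is $O((\lambda|r|)^{-1/4})$. This proves \eqref{K3}, and so \eqref{K2}.

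The pieces with $\lambda\gtrsim|r|/T$ contribute $O(T^{1/4}|r|^{-1/2})$ to \eqref{K1}. The other kernels sum to $O(|r|^{-1})$ on $|t|\leq T$ and so contribute $O(T^{1/2}|r|^{-1})$. This suffices, since we may assume $T\leq r^2$.
\end{proof}

The next lemma is where we use the defocusing sign. The inequality \eqref{one} is the key to \cite[Proposition 3.1]{HKV2}.

\begin{lem}\label{l:sign}
For compactly supported $F\in L^{4/3}$,
\begin{equation}\label{one}
\Re\la F,G_0F\ra\leq0.
\end{equation}
Now let $\cC$ consist of two points at distance $\ell$, carrying such functions $F_y$. Put $\rho=\sum_{y\in\cC}\cR_yF_y$ and $B=\sum_{y\in\cC}\|F_y\|_{L^{4/3}}$. Then, for every $N>0$,
\begin{equation}\label{two}
\Re\sum_{x,y\in\cC}\la F_x,G_{x-y}F_y\ra\leq C\|\varphi_N\rho\|_{L^2}B+C(N\ell)^{-1/4}B^2.
\end{equation}
\end{lem}

\begin{proof}
Write $\tilde F(\omega)=\int e^{i\omega t}F(t)\,dt$. In this variable, $G_r$ is multiplication by the free resolvent kernel. For $\xi>0$, this kernel equals
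\[
-\frac{e^{-\xi|r|}}{2\xi}\ \text{ at }\omega=-\xi^2,\qtq{and}\frac{e^{i\xi|r|}}{2i\xi}\ \text{ at }\omega=\xi^2.
\]
This gives \eqref{one}.

For \eqref{two}, take $\cC=\{0,\ell\}$. The matrix $(e^{-\xi|x-y|})_{x,y\in\cC}$ is positive, so the left side is at most
\[
\frac1\pi\Re\int_0^\infty\sin(\ell\xi)\,\overline{\tilde F_0(\xi^2)}\,\tilde F_\ell(\xi^2)\,d\xi.
\]
Insert $1=\varphi_N+(1-\varphi_N)$. Since $\hat\rho(\xi)$ is a constant multiple of $\tilde F_0(\xi^2)+e^{-i\ell\xi}\tilde F_\ell(\xi^2)$, the function $\sin(\ell\xi)\tilde F_\ell(\xi^2)$ is a constant multiple of $\hat\rho(-\xi)-\hat\rho(\xi)$. The first part is therefore $O(\|\varphi_N\rho\|_{L^2}\|\cR_0F_0\|_{L^2})$. The second is bounded by $C|\la F_0,Q^m_\ell F_\ell\ra|$ with $m=(1-\varphi_N)\operatorname{sgn}\xi$, and \eqref{K3} applies.
\end{proof}

We also need a Gronwall inequality for equations with short memory.

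\begin{lem}\label{l:volterra}
For each $B\geq1$ there are $n_0(B)$ and $C(B)$ with the following property. Let $\sigma>0$, and let $V\geq0$ satisfy $\int_JV^2\,dt\leq B$ on every interval of length $n_0\sigma$. Then
\[
\cV w(t)=\int_{t-\sigma}^t(t-\tau)^{-1/2}V(\tau)w(\tau)\,d\tau
\]
satisfies $\sum_{n\geq0}\|\cV^n\|_{L^p\to L^p}\leq C(B)$ for $p=3,4$.
\end{lem}

\begin{proof}
By HLS, $\cV_I=\one_I\cV\one_I$ has norm $O(\|V\|_{L^2(I)})$. Suppose $\int_IV^2\leq2B$. Split $I$ into $j=O(B)$ intervals so that the diagonal blocks of $\cV_I$ have norm at most $\frac14$. The remaining part is strictly lower triangular, so in the expansion of $\cV_I^n$ every term containing it $j$ times vanishes. Thus $\|\cV_I^n\|\leq C_1(B)2^{-n}$.

Choose $n_0$ with $2C_12^{-n_0}\leq\frac12$, and tile $\R$ by intervals $J$ of length $n_0\sigma$. For $n\leq n_0$ we have $\cV^nw=\cV_I^nw$ on $J$, where $I$ is the union of $J$ and its left neighbor. So $\|\cV^n\|\leq2C_12^{-n}$ for $n\leq n_0$. In particular $\|\cV^{n_0}\|\leq\frac12$, and the claim follows.
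\end{proof}

\subsection{The weight}
By \eqref{W}, $W_k\geq\max\{1,\mu(I_k)^2\}$. Hence $\|u\|_W$ dominates both $\sup u$ and $\|u\|_{L^4(d\mu)}$.

\begin{lem}\label{l:weight}
Suppose $W_0<\infty$. Then, with absolute constants,
\begin{gather}
\avg_ZW\lesssim\sup_{Z'\supseteq Z}(\avg_{Z'}\nu)^{1/2}\leq\min_ZW,\label{A1}\\
\Bigl\|\sum_y\la x-y\ra^{-1/2}u(y)v(y)w(y)\Bigr\|_W\lesssim\|u\|_W\|v\|_W\|w\|_W.\label{tri}
\end{gather}
In particular, $W_k\simeq W_{k+1}$ and $\sum_{|k|\leq R}W_k\lesssim W_0\la R\ra$.
\end{lem}

\begin{proof}
For \eqref{A1} we follow Coifman and Rochberg \cite{CR}. The part of $\nu$ supported on the tripled interval $3Z$ contributes $O((\avg_{3Z}\nu)^{1/2})$, by the weak $(1,1)$ maximal inequality. For the remaining part, any interval meeting both $Z$ and the complement of $3Z$ at most doubles in length when $Z$ is adjoined to it.

By \eqref{A1}, the step function $W$ has $(\avg_IW)(\avg_IW^{-1})\lesssim1$ on all real intervals $I$. For such weights, the theorem of Muckenhoupt and Wheeden \cite{MW} states that
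\[
\|W^{1/4}(|x|^{-1/2}*a)\|_{L^4}\lesssim\|W^{1/4}a\|_{L^{4/3}}.
\]
Apply this to the step function with values $\mu(I_k)u_kv_kw_k$. Since $\mu(I_k)\leq W_k^{1/2}$, H\"older's inequality gives \eqref{tri}.
\end{proof}

We will need $W$ to have bounded averages on fairly short intervals. Let $A$ be the absolute constant fixed in the proof of Lemma~\ref{l:prob}. For $D\geq1$, consider the condition
\begin{equation}\label{WD}
\avg_ZW\leq A\quad\text{for all integers $R\geq D$ and all $Z\subseteq[-R,R]$ with $|Z|\geq R^\gamma$}.
\end{equation}
It implies $W_k\lesssim(D+|k|)^\gamma$ and
\begin{equation}\label{count}
\mu([x-r,x+r])+\sum_{|k-x|\leq r+1}W_k\lesssim r\qtq{whenever}r\gtrsim(D+|x|)^\gamma.
\end{equation}

\begin{lem}\label{l:far}
If \eqref{WD} holds, then for $a\geq0$,
\[
\Bigl\|\sum_{y>D,\ |x-y|>y^\gamma}|x-y|^{-1/2}a(y)\Bigr\|_W\lesssim\|a\|_{L^{4/3}(d\mu)}.
\]
\end{lem}

\begin{proof}
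Choose any $x_k\in I_k$. On the support of the kernel, $|x-y|\gtrsim(D+|x|)^\gamma$ as well. So by \eqref{count}, the kernel is bounded in weak $L^2(d\mu(y))$ uniformly in $x$, and in weak $L^2(\sum W_k\delta_{x_k})$ uniformly in $y$. Such kernels map $L^{4/3}$ to $L^4$; see \cite[Theorem 6.36]{Fo}.
\end{proof}

\begin{defn}\label{d:adm}
Let $D$ be a large integer. Two atoms $D<x<x'$ form a \emph{tight pair} if $x'-x\leq x^{-1+\epsilon}$. We say that $\mu$ has a \emph{$D$-clearing} if:
\begin{enumerate}
\item[(C1)] there are no atoms in $[0,D]$;
\item[(C2)] the bound \eqref{WD} holds;
\item[(C3)] each tight pair has $x'-x\geq x^{-1-\epsilon}$, and no third atom is within $x^{-2\epsilon}$ of $x$;
\item[(C4)] the sum of $x^{-2\epsilon}$ over all tight pairs is at most $1$.
\end{enumerate}
We call $\mu$ \emph{admissible} if $\cP\cap\Z=\emptyset$, if \eqref{WD} holds for some $D$, and if for every large $D$, each of the configurations $\cP-a$ and $-\cP-a$ has a $D$-clearing for infinitely many positive integers $a$.
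\end{defn}

Suppose $\mu$ has a $D$-clearing. By (C3), distinct tight pairs are disjoint. We call an atom $x>0$ \emph{tight} if it belongs to a tight pair and \emph{loose} otherwise. The \emph{group} $\cC(x)$ is the tight pair containing $x$ if there is one. For every other atom, of either sign, $\cC(x)=\{x\}$.

\section{Deterministic well-posedness}\label{s:det}

By time reversal, it suffices to work forward in time. For a solution on $[0,T]$, we write
\[
f(t)=e^{it\p_x^2}\psi_0,\qquad F_y=2\one_{[0,T]}|\psi(\cdot,y)|^2\psi(\cdot,y),\qquad u(y)=\|\psi(\cdot,y)\|_{L^4([0,T])}.
\]
If $W_0<\infty$, then $\sum_y\la y\ra^{-2}<\infty$. Hence $\sum_y\la y\ra^{-1/2}u(y)^3<\infty$, by \eqref{class} and H\"older's inequality. For $\psi_0\in L^2$, Duhamel's formula and \eqref{K1} then give
\begin{equation}\label{system}
\psi(\cdot,x)=f(\cdot,x)+\sum_yG_{x-y}F_y\quad\text{in $L^4([0,T])$, for every $x\in\R$}.
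\end{equation}
Indeed, the series converges locally uniformly in $x$ and each term is continuous in $x$. Conversely, a family of traces that satisfies \eqref{class} and solves \eqref{system} at the atoms defines a solution.

\begin{prop}\label{p:local}
Suppose $W_0<\infty$ and $\psi_0\in X_\mu$. There is a maximal solution on an interval $[0,T^*)$ with $\psi\in Y([0,T])$ for all $T<T^*$. It is continuous in $X_\mu$ and conserves mass. If $T^*<\infty$, then $\|\psi\|_{Y([0,T^*))}=\infty$. For $T<T^*$, any two data in some $X_T$-neighborhood of $\psi_0$ have solutions $\phi,\tilde\phi$ on $[0,T]$, and
\begin{equation}\label{Lip}
\|\phi-\tilde\phi\|_{Y([0,T])}+\sup_{0\leq t\leq T}\|e^{-it\p_x^2}(\phi-\tilde\phi)(t)\|_{X_T}\lesssim_{\psi,T}\|\phi(0)-\tilde\phi(0)\|_{X_T}.
\end{equation}
\end{prop}

\begin{proof}
Let $E_y$ be supported in $[-T,T]$, with $\|E_y\|_{L^{4/3}}\leq u(y)v(y)w(y)$ for some functions $u,v,w$ on $\cP$. By \eqref{TT}, \eqref{K1}, and HLS on $\Z$,
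\begin{equation}\label{dualS}
\Bigl\|\sum_y\cR_yE_y\Bigr\|_{L^2}\lesssim_T\Bigl\|\sum_{y\in I_k}\|E_y\|_{L^{4/3}}\Bigr\|_{\ell^{4/3}_k}.
\end{equation}
Together with \eqref{K1} and \eqref{tri}, this gives
\begin{equation}\label{nonlin}
\Bigl\|\sum_yG_{x-y}E_y\Bigr\|_{Y([-T,T])}+\Bigl\|\sum_y\cR_yE_y\Bigr\|_{X_T}\lesssim_T\|u\|_W\|v\|_W\|w\|_W.
\end{equation}
By dominated convergence, a function with finite $Y$ norm has small $Y$ norm on all short subintervals. For the same reason, $e^{it\p_x^2}$ is strongly continuous on $X_\mu$.

Thus \eqref{system} can be solved by contraction in a small ball of $Y([0,T])$ once $\|f\|_{Y([0,T])}$ is small, and then $\|\psi\|_{Y([0,T])}\leq2\|f\|_{Y([0,T])}$. Moreover,
\[
e^{-it\p_x^2}\psi(t)=\psi_0+\sum_y\cR_y(\one_{[0,t]}F_y).
\]
By \eqref{nonlin}, this is continuous in $X_\mu$. If $T^*$ and $\|\psi\|_{Y([0,T^*))}$ are both finite, it has a limit in $X_\mu$ as $t\uparrow T^*$, and so the solution extends.

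For \eqref{Lip}, split $[0,T]$ into finitely many intervals on which $\|\psi\|_Y$ is small. Apply \eqref{nonlin} to the difference of the equations on each interval in turn. The contribution of the current interval is absorbed, and those of the earlier intervals have already been bounded.

For the mass we argue as in \cite{HKV2}. Let $\rho=\sum_y\cR_yF_y$. By \eqref{TT} and $\overline{\Gamma(t,r)}=\Gamma(-t,r)$,
\[
\|\psi(T)\|_{L^2}^2-\|\psi_0\|_{L^2}^2=2\Re\la\rho,\psi_0\ra+\|\rho\|_{L^2}^2=-2\Im\sum_x\Bigl\la F_x,f(\cdot,x)+\sum_yG_{x-y}F_y\Bigr\ra.
\]
This vanishes by \eqref{system}.
\end{proof}

Next we show that uniqueness holds without the weight.

\begin{prop}\label{p:unique}
Suppose \eqref{WD} holds for some $D$. If $\psi\in Y([0,T])$ and $\phi$ are solutions on $[0,T]$ with the same data in $X_\mu$, then $\phi=\psi$.
\end{prop}

\begin{proof}
Restart at the last time up to which the solutions agree, and shrink $T$. We may then assume that $T\leq1$, and that $\|\psi\|_{Y([0,T])}$ and $\|\psi-\phi\|_{L^4(dt\,d\mu)}$ are at most a small constant $\eta$. For $t\leq T$, let $d(x)=\|(\psi-\phi)(\cdot,x)\|_{L^4([0,t])}$. Then
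\[
d(x)\lesssim\sum_y\la x-y\ra^{-1/2}\bigl[u(y)^2d(y)+d(y)^3\bigr].
\]
Let $v$ be the value of $u+d$ at $t=T$. By the pigeonhole principle, there are arbitrarily large integers $R$ with $\sum_{R\leq|y|\leq R+\sqrt R}v(y)^4\lesssim R^{-1/2}$. We estimate
\[
\Delta(t)=\Bigl(\sum_{-R\leq k<R}d_k^8\Bigr)^{1/8}.
\]

For the atoms with $|y|\geq R$, use $\sum_{I_j}v^3\lesssim|j|^{\gamma/4}(\sum_{I_j}v^4)^{3/4}$. By HLS, those with $|y|\leq R+\sqrt R$ contribute $O(R^{\gamma-3/8})$. For the others, $|k-j|\gtrsim\sqrt R$ and $|j|\lesssim|k-j|^2$. The $\ell^{8/3}$ norm of $|n|^{(\gamma-1)/2}\one_{|n|\gtrsim\sqrt R}$ is $O(R^{-1/20})$, and by Young's inequality so is their contribution.

Now let $|y|<R$. Since $\|\mu(I_j)u_j^2\|_{\ell^2}\leq\eta^2$, the HLS inequality $\ell^{8/5}\to\ell^8$ shows that $u^2d$ contributes $O(\eta^2\Delta)$. For $d^3$, split $[-R,R)$ into blocks $B$ with integer endpoints and length $\simeq R^\gamma$. By \eqref{count}, the terms with $x$ and $y$ in equal or adjacent blocks contribute $O(R^{2\gamma}\Delta^3)$. In the other terms the kernel is constant on blocks, up to a bounded factor. We may therefore spread $\sum_{y\in B}d(y)^3$ evenly over $B$. By H\"older's inequality,
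\[
\sum_{y\in B}d(y)^3\leq\Bigl(\sum_{y\in B}d(y)^4\Bigr)^{1/2}\Bigl(\sum_{j\in B}\mu(I_j)^{4/3}\Bigr)^{3/8}\Bigl(\sum_{j\in B}d_j^8\Bigr)^{1/8},
\]
and the middle factor is $O(|B|^{3/8})$. So the spread sequence has $\ell^{8/5}$ norm $O(\eta^2\Delta)$, and HLS applies again.

Altogether, $\Delta\lesssim R^{-1/20}+\eta^2\Delta+R^{2\gamma}\Delta^3$. As $\Delta$ is continuous and $\Delta(0)=0$, we get $\Delta(T)\lesssim R^{-1/20}$. Sending $R\to\infty$ shows that the traces agree at all atoms, and so $\phi=\psi$.
\end{proof}

We now come to the main estimate.

\begin{prop}\label{p:half}
For each $M\geq1$ there are $T_0\in(0,1]$, $\delta>0$, and $D_0$ with the following property. Suppose $\mu$ has a $D$-clearing with $D\geq D_0$. Let $T\leq T_0$, and let $\psi\in Y([0,T])$ be a solution with $\psi_0\in X_\mu$,
\[
\|\psi_0\|_{L^2}\leq M,\qtq{and}\|\one_{x>0}\,f\|_{Y([0,1])}\leq\delta.
\]
Then $u(x)\leq x^{2\epsilon}$ for all atoms $x>0$. Moreover, $\|H\|_W\leq1$, where
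\[
H(x)=\sum_{y>0,\ y\notin\cC(x)}\ \sup_J\|G_{x-y}(\one_JF_y)\|_{L^4(J)},\qquad x\in\cP,
\]
and the supremum is over intervals $J\subseteq[0,T]$.
\end{prop}

\begin{proof}
For atoms $x>0$, set
\[
\Lambda(x)=\begin{cases}x^{1-\epsilon/2}&\text{if $x$ is loose},\\x^{1/2}&\text{if $x$ is tight},\end{cases}
\qquad
\theta(x)=\Bigl(\frac{\Lambda(x)}x\Bigr)^{\frac1{10}}=\begin{cases}x^{-\gamma}&\text{if $x$ is loose},\\x^{-1/20}&\text{if $x$ is tight}.\end{cases}
\]
We measure the part of the trace that is not concentrated in time by
\[
b(x)=\Bigl(\bigl\|\min\{|\psi(\cdot,x)|,\Lambda(x)^{1/2}\}\bigr\|_{L^4([0,T])}-\theta(x)\Bigr)_+,
\]
with $b(x)=0$ for $x<0$. Our bootstrap hypotheses are
\begin{equation}\label{boot}
\Bigl(\sum_{x\text{ loose}}u(x)^4\Bigr)^{1/4}\leq S,\qquad\sup_{x\text{ tight}}x^{-2\epsilon}u(x)\leq1,\qquad\|b\|_W\leq\beta.
\end{equation}
Here $S$ is a large absolute multiple of $M$. We then choose $\beta\leq1$ small, and lastly $\delta$, $T_0$, and $D_0^{-1}$ small, all depending only on $M$. In particular, we require $S\leq D_0^{2\epsilon}$.

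Since $\psi\in Y$, the three quantities in \eqref{boot} are continuous in $T$ and vanish at $T=0$. So it suffices to assume \eqref{boot}, to prove $\|H\|_W\leq1$, and to improve each bound by a factor of two.

Write $F_y=F_y^\flat+F_y^\sharp$, where $F_y^\sharp$ is the restriction of $F_y$ to the set where $|\psi(\cdot,y)|^2>\Lambda(y)$. This set has measure at most $(b+\theta)^4\Lambda^{-2}\lesssim\Lambda^{-2}$. Hence
\begin{equation}\label{split}
\begin{gathered}
\|F_y^\flat\|_{L^{4/3}}\lesssim b(y)^3+\min\{u(y),\theta(y)\}^3,\\
\|F_y^\sharp\|_{L^{4/3}}+\Lambda(y)^{1/2}\|F_y^\sharp\|_{L^1}\lesssim u(y)^3.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 1: Distinct groups interact weakly.}
For $x\in\cP$, let
\[
h(x)=\sum_{y>0,\ y\notin\cC(x)}\ \sup_{J,K}\|K_{x-y}(\one_JF_y)\|_{L^4(J)},
\]
where $J\subseteq[0,T]$ and $K$ is $G$, $Q^1$, or $Q^m$ with $m\in\cM_{|x|/10}$. We claim that
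\begin{equation}\label{h}
\|h\|_W\lesssim\beta^3+\kappa,\qtq{where}\kappa=S^3(T_0^{1/4}+D^{-\gamma}).
\end{equation}
Since $H\leq h$, this will give $\|H\|_W\leq1$.

First, the loose $y$ with $|x-y|>y^\gamma$ contribute $O(T^{1/4}S^3)$, by \eqref{K1} and Lemma~\ref{l:far}.

Next let $y$ be loose and $0<|x-y|\leq y^\gamma$. Then $|x-y|\gtrsim y^{-1+\epsilon}$ and $\Lambda(y)\leq x/10$. Apply \eqref{K1} to $F^\flat_y$, and \eqref{K2} with $L=\Lambda(y)$ to $F^\sharp_y$. By \eqref{split}, the summand is
\[
\lesssim\la x-y\ra^{-1/2}b(y)^3+y^{-2\gamma}u(y)+y^{-\epsilon/8}u(y)^3\lesssim\la x-y\ra^{-1/2}b(y)^3+S^2y^{-2\gamma}u(y).
\]
The first term contributes $O(\beta^3)$, by \eqref{tri}. For the second, H\"older's inequality and two applications of \eqref{count} give
\[
\Bigl\|\sum_{y\text{ loose},\ |x-y|\leq y^\gamma}y^{-2\gamma}u(y)\Bigr\|_W^4\lesssim\sum_{y\text{ loose}}y^{3\gamma}\,y^\gamma\,y^{-8\gamma}u(y)^4\leq D^{-4\gamma}S^4.
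\]

Finally, let $y$ be tight. By (C3), $r=|x-y|\gtrsim y^{-2\epsilon}$. For $F^\sharp_y$ we use \eqref{K2} with $L=\Lambda(y)$ when $r\leq\Lambda(y)$, and \eqref{K1} otherwise. In both cases the result is $O(y^{6\epsilon}\Lambda(y)^{-1/8}r^{-3/8})$. So the summand is
\[
\lesssim\la r\ra^{-1/2}b(y)^3+y^{-1/20}\la r\ra^{-3/8}.
\]
The first term is treated as before. Since $\|\la\cdot-y\ra^{-3/8}\|_W\lesssim y^{\gamma/4}$, the triangle inequality and (C4) show that the second contributes $O(D^{-1/25})$. This proves \eqref{h}.

\smallskip\noindent\emph{Step 2: A representation that involves only the atoms $y>0$.}
Take a smooth $0\leq\chi\leq1$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. By (C1), the function $w=\chi(\psi-f)$ solves
\[
i\p_tw+\p_x^2w=\sum_{y>0}F_y\delta_y+\mathcal E,\qquad\mathcal E=2\p_x[\chi'(\psi-f)]-\chi''(\psi-f).
\]
Put $v(t)=e^{-it\p_x^2}w(t)$. Then $v(0)=0$, and $\|v(t)\|_{L^2}\leq2M$ by conservation of mass.

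Let $J=[t_1,t_2]\subseteq[0,T]$, $x>D$, and $N\geq1$, with $N|J|\leq x/10$. We claim that on $J$,
\begin{equation}\label{R1}
\begin{aligned}
\psi(t,x)={}&f(t,x)+e^{it\p_x^2}\bigl[(1-m_N)v(t_1)+m_Nv(t_2)\bigr](x)\\
&+\sum_{y>0}\bigl(G_{x-y}-Q^{m_N}_{x-y}\bigr)(\one_JF_y)(t)+O(Mx^{-2})
\end{aligned}
\end{equation}
and
\begin{equation}\label{R2}
\sum_{y>0}Q^{\varphi_N^2}_{x-y}(\one_JF_y)(t)=e^{it\p_x^2}\varphi_N^2\bigl[v(t_2)-v(t_1)\bigr](x)+O(Mx^{-2}).
\end{equation}
To see this, start from
\[
v(t_2)-v(t_1)=\sum_{y>0}\cR_y(\one_JF_y)-i\int_Je^{-i\tau\p_x^2}\mathcal E(\tau)\,d\tau.
\]
Applying $e^{it\p_x^2}\varphi_N^2$ gives \eqref{R2}. Applying $e^{it\p_x^2}m_N$, and subtracting the result from Duhamel's formula for $w$ on $[t_1,t]$, gives \eqref{R1}. In both cases it remains to bound the terms containing $\mathcal E$.

These terms are integrals of $(\psi-f)(\tau,z)$ over $\tau\in J$ and $z\in[0,1]$, against bounded multiples of
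\[
\int_\R e^{i\Phi(\xi)}\xi^ja(\xi)\,d\xi,\qquad\Phi=(x-z)\xi-(t-\tau)\xi^2,\quad j=0,1.
\]
Here $a=\varphi_N^2$, or $a=1-m_N$ and $\tau<t$, or $a=m_N$ and $\tau>t$. In each case $(t-\tau)\xi\leq2N|J|\leq x/5$ on the support of $a$, and so $\Phi'\gtrsim x+|t-\tau|\la\xi\ra$ there. Each integration by parts thus gains a factor $(x\la\xi\ra)^{-1}$. Three of them prove the claim.

Take $J=[0,T]$ and $N=x/10$ in \eqref{R1}, and let $g_x(t)=[e^{it\p_x^2}m_{x/10}v(T)](x)$. For each atom $x>0$, we obtain
\begin{equation}\label{R3}
\Bigl\|\psi(\cdot,x)-g_x-\sum_{y\in\cC(x)}\bigl(G_{x-y}-Q^{m_{x/10}}_{x-y}\bigr)F_y\Bigr\|_{L^4([0,T])}\leq\alpha(x),
\end{equation}
where $\alpha(x)=\one_{x>0}\bigl[\|f(\cdot,x)\|_{L^4([0,T])}+2h(x)+CMx^{-2}\bigr]$. By \eqref{h},
\begin{equation}\label{alpha}
\|\alpha\|_W\lesssim\delta+\beta^3+\kappa.
\end{equation}
Our choice of constants makes this as small as we wish in terms of $M$.

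\smallskip\noindent\emph{Step 3: Loose atoms.}
Let $x$ be loose. Pair the expression in \eqref{R3} with $F_x$ and take real parts. The $Q$ term drops out by \eqref{TT}, and the $G$ term has a sign by \eqref{one}. Hence
\[
u(x)\leq\|g_x\|_{L^4([0,T])}+\alpha(x).
\]
We claim that $\sum_{x\text{ loose}}\|g_x\|_{L^4([0,T])}^4\lesssim M^4$. By duality and \eqref{TT}, it suffices to show that the matrix
\[
\bigl\|Q^{m_{x/10}m_{y/10}}_{x-y}\bigr\|_{L^{4/3}([0,T])\to L^4([0,T])},\qquad x,y\text{ loose},
\]
maps $\ell^{4/3}$ to $\ell^4$ with norm $O(1)$.

The diagonal entries are $O(1)$. By \eqref{K3}, the entries with $0<|x-y|\leq y^\gamma$ are $O(y^{-\epsilon/4})$, and there are $O(y^\gamma)$ of them in each row and column. So these two parts are bounded on $\ell^2$ by Schur's test, and hence from $\ell^{4/3}$ to $\ell^4$. The rest is covered by \eqref{K1} and Lemma~\ref{l:far}.

Thus $(\sum_{x\text{ loose}}u(x)^4)^{1/4}\leq C_1M$ with $C_1\geq1$ absolute. We fix $S=2C_1M$, and the first bound in \eqref{boot} is improved.

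\smallskip\noindent\emph{Step 4: Tight pairs.}
Let $\cC=\{x,x'\}$ be a tight pair with $x<x'$. Take $N=x^{1+2\epsilon}$ and an interval $J\subseteq[0,T]$ with $|J|\leq x^{-3\epsilon}$. Then Step 2 applies at both atoms, and $N(x'-x)\geq x^\epsilon$ by (C3). Put
\[
U^4=\sum_{y\in\cC}\|\psi(\cdot,y)\|_{L^4(J)}^4\qtq{and}\rho=\sum_{y\in\cC}\cR_y(\one_JF_y).
\]
Pair \eqref{R1} at each $y\in\cC$ with $\one_JF_y$, sum, and take real parts. By \eqref{TT}, the $Q$ terms coming from $\cC$ sum to $-i\la\rho,m_N\rho\ra$, which is imaginary. So \eqref{trace} and \eqref{two} give
\[
U\lesssim M+\|\varphi_N\rho\|_{L^2}+x^{-\epsilon/4}U^3.
\]
Now pair \eqref{R2} in the same way. Since $Q^{\varphi_N^2}=Q^1-Q^{1-\varphi_N^2}$, the atoms outside $\cC$ are controlled by $h$. By \eqref{TT},
\[
\|\varphi_N\rho\|_{L^2}^2\lesssim M\|\varphi_N\rho\|_{L^2}+\|\alpha\|_WU^3.
\]
Combining the two, we find $U\lesssim M+\|\alpha\|_W^{1/2}U^{3/2}+D^{-\epsilon/4}U^3$. Continuity in the right endpoint of $J$ then yields
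\begin{equation}\label{window}
U\lesssim M\qtq{whenever}|J|\leq x^{-3\epsilon}.
\end{equation}
Summing over such intervals, $u(y)\lesssim Mx^{3\epsilon/4}$ for $y\in\cC$. For $D_0$ large, this improves the second bound in \eqref{boot}.

\smallskip\noindent\emph{Step 5: The traces stay concentrated.}
Let $\cC$ be any group in $(0,\infty)$ and let $x=\min\cC$. Set
\[
\Psi(t)=\one_{[0,T]}(t)\max_{y\in\cC}|\psi(t,y)|\qtq{and}\sigma=x^{-4\epsilon}.
\]
In \eqref{R3}, split the kernel of $G$ at time $\sigma$. By HLS, Young's inequality, and \eqref{split}, the part beyond $\sigma$ has $L^4$ norm
\[
\lesssim\|F^\flat_y\|_{L^{4/3}}+\sigma^{-1/4}\|F_y^\sharp\|_{L^1}\lesssim b(y)^3+\theta(y)^3+x^{7\epsilon-1/4}\lesssim b(y)^3+\theta(y)^3.
\]
The terms $g$ and $QF$ are traces of free waves with frequency at least $x/10$, so \eqref{trace} bounds them in $L^3$. Therefore $\Psi\leq e+q+\cV\Psi$, where $\cV$ is as in Lemma~\ref{l:volterra} with $V=C\Psi^2$, and $e,q\geq0$ satisfy
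\[
\|e\|_{L^4}\lesssim\sum_{y\in\cC}\bigl[\alpha(y)+b(y)^3+\theta(y)^3\bigr],\qquad\|q\|_{L^3}\lesssim x^{-1/6}\Bigl[M+\sum_{y\in\cC}u(y)^3\Bigr].
\]
By Step 3 and \eqref{window}, $\int_JV^2\lesssim M^4$ whenever $|J|\leq x^\epsilon\sigma$. So for $D_0$ large, Lemma~\ref{l:volterra} applies, and iteration gives $\Psi\leq\sum_n\cV^ne+\sum_n\cV^nq$. Since $\min\{a,\Lambda^{1/2}\}^4\leq\Lambda^{1/2}a^3$ for $a\geq0$, we get for each $z\in\cC$,
\begin{align*}
\bigl\|\min\{\Psi,\Lambda(z)^{1/2}\}\bigr\|_{L^4}&\lesssim_M\|e\|_{L^4}+\Lambda(z)^{1/8}\|q\|_{L^3}^{3/4}\\
&\lesssim_M\sum_{y\in\cC}\bigl[\alpha(y)+b(y)^3\bigr]+\theta(z)^{5/4}\Bigl[M+\sum_{y\in\cC}u(y)^3\Bigr]^{3/4}.
\end{align*}
The last term is $O_M(z^{-\gamma/4}\theta(z))$ if $z$ is loose, and $O_M(z^{5\epsilon-1/80}\theta(z))$ if $z$ is tight. For $D_0$ large, its contribution is therefore at most $\theta(z)$. Hence $b(z)\lesssim_M\sum_{y\in\cC}[\alpha(y)+b(y)^3]$.

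As $W_k\simeq W_{k+1}$, it follows from \eqref{alpha} that $\|b\|_W\lesssim_M\delta+\beta^3+\kappa$. Our choice of constants makes $\|b\|_W\leq\beta/2$. This closes the bootstrap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
By Propositions~\ref{p:local} and~\ref{p:unique}, we need only show that $T^*=\infty$. Suppose not. Let $M=1+\|\psi_0\|_{L^2}$, take $T_0,\delta,D_0$ from Proposition~\ref{p:half}, and fix a large $D\geq D_0$. After translating in time, we may assume $T^*\leq T_0$.

Since $f\in Y([0,1])$ and $\mu$ is admissible, we can choose integers $a_-<0<a_+$ with two properties. The configurations $\cP-a_+$ and $a_--\cP$ have $D$-clearings, and the part of $f$ outside $(a_-,a_+)$ has $Y([0,1])$ norm at most $\delta$. The weight $W$ is covariant under integer translations and reflection, so Proposition~\ref{p:half} applies to both half-lines for every $T<T^*$.

Let $H$ be the sum of the two resulting functions, in the monotone limit $T\uparrow T^*$. Then $\|H\|_W\leq2$. Also, $u^*(x)=\|\psi(\cdot,x)\|_{L^4([0,T^*))}$ is finite for all atoms outside the finite set $\cP_0=\cP\cap(a_-,a_+)$.

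For $x\in\cP_0$, restart \eqref{system} at a time $t_1$ and pair with $\one_{[t_1,t]}F_x$. By \eqref{trace}, \eqref{K1}, and \eqref{one}, the function $U(t)=\max_{x\in\cP_0}\|\psi(\cdot,x)\|_{L^4([t_1,t])}$ satisfies
\[
U(t)\leq CM+2+C(\cP_0)(T^*-t_1)^{1/4}U(t)^3.
\]
If $t_1$ is close to $T^*$, continuity shows that $U$ is bounded. So $u^*(x)<\infty$ for every atom.

It remains to recover the weighted norm. By \eqref{tri}, the function
\[
\alpha^*(x)=\|f(\cdot,x)\|_{L^4([0,1])}+H(x)+C\sum_{y\in\cP_0}\la x-y\ra^{-1/2}u^*(y)^3
\]
has $\|\alpha^*\|_W<\infty$. For a group $\cC$ in either half-line, let $U_\cC(t)=\max_{x\in\cC}\|\psi(\cdot,x)\|_{L^4([0,t])}$. Then \eqref{system} gives $U_\cC\leq\max_\cC\alpha^*+CU_\cC^3$. Since $\alpha^*(x)\to0$ as $|x|\to\infty$, continuity yields $U_\cC\leq2\max_\cC\alpha^*$ for all but finitely many groups. Thus $\|u^*\|_W<\infty$, which contradicts Proposition~\ref{p:local}.
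\end{proof}

We turn to persistence of regularity. For $0<s<2$, Plancherel's theorem gives
\begin{equation}\label{Hs}
\|g\|_{H^s}^2\simeq\|g\|_{L^2}^2+\int_0^1\|(e^{i\tau\p_x^2}-1)g\|_{L^2}^2\,\frac{d\tau}{\tau^{1+s}}.
\end{equation}
Define $\|g\|_{X^s_T}^2$ by replacing $L^2$ with $X_T$ on the right. Let $X^s_\mu$ be the Fr\'echet space with these norms, and set $X^0_T=X_T$ and $X^0_\mu=X_\mu$.

\begin{prop}\label{p:Hs}
Let $\mu$ be admissible and $0\leq s<\frac32$. For each $T>0$, the solution map is continuous from $X^s_\mu$ to $C([-T,T];H^s)$.
\end{prop}

\begin{proof}
We may assume $s>0$. Since $s<\frac32$, we can choose $\frac s6<\sigma<\min\{\frac s2,\frac14\}$. Let $T'=T+3$ and $I=[-T',T']$.

Apply the embedding $B^\sigma_{4,1}(\R)\subset L^{4/(1-4\sigma)}(\R)$ to each trace of a function $\phi$, after a smooth cutoff in time. The inequalities of H\"older, Minkowski, and Cauchy--Schwarz then give, for intervals $J\subseteq[-T,T+1]$,
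\begin{equation}\label{emb}
\|\phi\|_{Y(J)}\lesssim|J|^\sigma\Bigl[\|\phi\|_{Y(I)}^2+\int_0^1\|\phi(\cdot+\tau)-\phi\|_{Y(I)}^2\,\frac{d\tau}{\tau^{1+s}}\Bigr]^{1/2}.
\end{equation}

Let $\psi_0$ range over a convergent sequence in $X^s_\mu$ together with its limit. By Proposition~\ref{p:local}, the states $\psi(\tau)$ with $0\leq\tau\leq1$ form a compact subset of $X_\mu$. The solution map is Lipschitz on this set, and so the constants below are uniform.

Taking $\phi=f$ in \eqref{emb} and using the local theory, we get $\|\psi\|_{Y([0,\tau])}\lesssim\tau^\sigma$. By \eqref{nonlin},
\[
\|\psi(\tau)-\psi_0\|_{X_{T'}}\lesssim\omega(\tau):=\|(e^{i\tau\p_x^2}-1)\psi_0\|_{X_{T'}}+\tau^{3\sigma}.
\]
Since $6\sigma>s$, the functions $\omega^2$ form a convergent sequence in $L^1([0,1],\tau^{-1-s}d\tau)$. Now $\psi(\cdot+\tau)$ is the solution with data $\psi(\tau)$, and hence
\[
\|\psi(\cdot+\tau)-\psi\|_{C(I;L^2)\cap Y(I)}\lesssim\omega(\tau).
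\]
So \eqref{emb} applies to $\psi$ and gives $\|\psi\|_{Y([t,t+\tau])}\lesssim\tau^\sigma$ for $|t|\leq T$. Using \eqref{nonlin} once more,
\[
\|(e^{i\tau\p_x^2}-1)\psi(t)\|_{L^2}\lesssim\|\psi(t+\tau)-\psi(t)\|_{L^2}+\tau^{3\sigma}\lesssim\omega(\tau).
\]
Thus $\psi(t)\in H^s$, and the contribution of small $\tau$ to \eqref{Hs} is small, uniformly in $|t|\leq T$ and along the sequence. Continuity in time and convergence of the sequence therefore pass from $L^2$ to $H^s$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:sharp}}\label{s:main}

From now on, $\mu$ is the Poisson process. It is ergodic under integer translations. So if an event has positive probability, then almost surely it occurs for $\cP-a$ for infinitely many positive integers $a$.

\begin{lem}\label{l:prob}
Almost surely, $\mu$ is admissible. Moreover, for $0\leq s<2$ and $T>0$,
\begin{equation}\label{expect}
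\bbE\|g\|_{X^s_T}^2\lesssim_{s,T}\|g\|_{H^s}^2.
\end{equation}
\end{lem}

\begin{proof}
The $\nu_j$ are independent and identically distributed, with all moments finite. Hence, for all integers $p\geq1$ and all $\lambda>0$,
\begin{equation}\label{LD}
\bbP\bigl(\avg_Z\nu>\bbE\nu_0+\lambda\bigr)\lesssim_p\lambda^{-2p}|Z|^{-p}.
\end{equation}
Summing over $Z\ni k$ shows that $\bbE W_k=\bbE W_0<\infty$. The estimate \eqref{dualS} holds for any choice of one point in each $I_k$. By duality,
\[
\sum_k\sup_{x\in I_k}\|e^{it\p_x^2}g(x)\|_{L^4([-T,T])}^4\lesssim_T\|g\|_{L^2}^4.
\]
Thus $\bbE\|g\|_{X_T}^4\lesssim_T\|g\|_{L^2}^4$. With \eqref{Hs} and Tonelli's theorem, this gives \eqref{expect}.

Next take $\lambda=1$ and $p$ large, and sum \eqref{LD} over all intervals that meet $[-R,R]$ and have length at least $R^\gamma$. The result is $O(R^{-2})$. By \eqref{A1}, there is thus an absolute constant $A$ such that \eqref{WD} holds with probability $1-O(D^{-1})$. In particular, it holds for some $D$ almost surely.

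The expected number of violations of (C3), and the expectation of the sum in (C4), are both $O(\int_D^\infty x^{-1-\epsilon}\,dx)$. So for large $D$, conditions (C2)--(C4) hold with probability at least $\frac12$. They remain true when the atoms in $[0,D]$ are deleted, and the configuration after deletion is independent of $\mu([0,D])$. Hence $\mu$ has a $D$-clearing with probability at least $\frac12e^{-D}$. Ergodicity and reflection symmetry complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:prob}, almost surely $\mu$ is admissible and $\psi_0\in X^s_\mu$. Parts (a) and (b) follow from Theorem~\ref{t:det} and Propositions~\ref{p:unique} and~\ref{p:Hs}. The solution is measurable in $\mu$, since it is built from Picard iterates on intervals with rational endpoints.

For (c), every subsequence has a further subsequence with $\sum_n\|\psi_{n,0}-\psi_0\|_{H^s}^2<\infty$. By \eqref{expect}, this subsequence converges in $X^s_\mu$ almost surely. By Proposition~\ref{p:Hs}, its solutions converge in $C([-T,T];H^s)$ almost surely. This proves convergence in probability. Conservation of mass bounds the $L^2$ norms deterministically, and \eqref{Lp} follows.
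\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(a) Let $\psi_0=\sum_{n\geq1}n\,e^{i4^nx}e^{-x^2}$, which lies in $H^s$ for all $s<0$. For $0\leq t\leq1$, the $n$th summand of $f=e^{it\p_x^2}\psi_0$ is a Gaussian of height $\simeq n$ and width $\simeq1$, centered at $2\cdot4^nt$.

Suppose a solution exists on $[0,T]$, with $T\leq1$, and let $J=[T/2,T]$. For $n$ large and $\frac544^nT\leq x\leq\frac744^nT$, the $n$th Gaussian crosses $x$ during $J$ and the others are negligible there. Thus $\|f(\cdot,x)\|_{L^4(J)}^4\gtrsim n^44^{-n}$. By the law of large numbers, $\simeq4^nT$ of the intervals $I_k$ in this range contain an atom $x_k$. The $\ell^4_k$ norm of $\|f(\cdot,x_k)\|_{L^4(J)}$ is therefore $\gtrsim nT^{1/4}$.

On the other hand, $f$ is smooth on $J\times\R$, so \eqref{system} holds on $J$. It gives
\[
\|f(\cdot,x_k)\|_{L^4(J)}\lesssim u(x_k)+\sum_y\la x_k-y\ra^{-1/2}u(y)^3,\qtq{with}\sum_yu(y)^4<\infty.
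\]
Almost surely, $\mu(I_j)=O(\log(2+|j|))$. So by H\"older's inequality and HLS, the atoms with $|y|\leq16^n$ contribute $O(n^{1/4})$ to the $\ell^4_k$ norm. The other atoms contribute $O(2^{-n})$ for each $k$, and hence $O(1)$ to the norm. For large $n$ this is a contradiction.

(b) Suppose $\psi\in L^1([0,T];H^{3/2})$. For $\zeta\in C_c^\infty(0,T)$, the equation gives
\[
\sum_y\Bigl(\int\zeta F_y\,dt\Bigr)\delta_y=\int\bigl[\zeta\,\p_x^2\psi-i\zeta'\psi\bigr]\,dt\in H^{-1/2}.
\]
Since $\delta_y\notin H^{-1/2}$, localizing near each atom shows that every $F_y$ vanishes. Then $\psi=f$ on $[0,T]$, and $\cP$ avoids the deterministic open set $O=\{x:\|f(\cdot,x)\|_{L^4([0,T])}>0\}$. This event has probability $e^{-|O|}$.

Both $f(0)$ and $f(T)$ vanish almost everywhere outside $O$. If $|O|$ were finite, then $e^{ix^2/4T}\psi_0$ and its Fourier transform would both vanish outside sets of finite measure. No nonzero $L^2$ function has this property \cite{AB}. So $|O|=\infty$, and we conclude by taking $T=1/n$ for all $n$.

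(c) Fix $\zeta\in C_c^\infty(\frac13,\frac23)$ with $\|\zeta\|_{L^2}=1$. Let $n$ be large and $K=8^n$. An \emph{$n$-cluster} is a configuration $\mu'$ with exactly one atom in each interval $[\frac jK,\frac{j+1}K)$, $0\leq j<K$, and no others. Let $\phi$ be the global $H^1$ solution for $\mu'$ with data $2^{-n/2}\zeta$; see \cite[Theorem 1.4]{HKV}. It conserves its mass $2^{-n}$ and its energy, which is $O(2^n)$.

The mass current $2\Im(\bar\phi\,\p_x\phi)$ therefore has $L^1$ norm $O(1)$. So $\int_0^1|\phi|^2\,dx\geq2^{-n-1}$ for $0\leq t\leq t_n:=c2^{-n}$. Since
\[
\int_0^1|\phi|^2\,dx\leq\frac2K\int|\phi|^2\,d\mu'+\frac2{K^2}\|\p_x\phi\|_{L^2}^2,
\]
the Cauchy--Schwarz inequality gives $\int|\phi|^4\,d\mu'\gtrsim K4^{-n}=2^n$ at these times. Together with the energy bound, this yields
\begin{equation}\label{cluster}
\int_0^{t_n}\int|\phi|^4\,d\mu'\,dt\simeq1,\quad\text{uniformly in $n$ and $\mu'$}.
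\end{equation}

Let $D_n\geq1$ be deterministic constants, to be chosen. With positive probability, the atoms in $[0,1)$ form an $n$-cluster and the other atoms satisfy $\sum_y\la y\ra^{-2}\leq1/D_n$. Almost surely, then, there are integers $a_n$ such that this event occurs for $\cP-a_n$, and $|a_n-a_j|\geq D_n+D_j$ for $j\neq n$. Set
\[
\psi_0=\sum_n2^{-n/2}\zeta(\cdot-a_n),
\]
which lies in every $H^s$.

Suppose a solution exists on $[0,T]$. After shrinking $T$, we have $T\leq1$ and $\sum_yu(y)^4\leq1$. Consider \eqref{system} at the atoms of the $n$th cluster, where $t_n\leq T$. The other bumps contribute $O(D_n^{-1})$ in $L^4_t$. By \eqref{K1} and H\"older's inequality, the atoms outside the cluster contribute $O(D_n^{-1/4})$.

Subtract the system for the translate of $\phi$ and take the maximum over the cluster. Lemma~\ref{l:volterra} applies with $\sigma=1$ and $B=O(K)$. It shows that the traces differ by at most $C_nD_n^{-1/4}$ in $L^4([0,t_n])$, where $C_n$ depends only on $n$. Choose $D_n$ so that $K^{1/4}C_nD_n^{-1/4}\leq1/n$. By \eqref{cluster}, each cluster with $n$ large then contributes $\gtrsim1$ to $\int_0^T\int|\psi|^4\,d\mu\,dt$. This contradicts \eqref{class}.
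\end{proof}

\end{document}
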